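# Short Proofs of Two Theorems on Involutions of Azumaya Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** First and Williams gave a cohomological condition for an Azumaya algebra of degree $n$, over a locally ringed topos with involution $\lambda$, to be Brauer equivalent to an algebra with an involution extending $\lambda$. They showed that degree $2n$ then suffices and, using equivariant homotopy theory, that it can be necessary for every even $n$. We give short proofs of both results in their full generality. The first becomes a statement about one morphism of gerbes. For the second we use an explicit example, the variety of subalgebras of $\mathrm M_{n^2}(\mathbb C)$ isomorphic to $\mathrm M_n(\mathbb C)$, with the involution taking a subalgebra to its centralizer. The obstruction is a determinant, and no topology is needed.

## 1. Introduction

### 1.1. Motivation

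Suppose $K/F$ is a separable quadratic field extension with non-trivial automorphism $\lambda$. A *$\lambda$-involution* of a central simple $K$-algebra $A$ is an anti-automorphism that squares to the identity and acts as $\lambda$ on $K$. By the theorem of Albert, Riehm and Scharlau [KMRT98, Thm. 3.1], one exists precisely when the corestriction of $[A]$ to $F$ vanishes.

Over a commutative ring, the algebra must be allowed to vary in its Brauer class. Saltman [Sal78, Thm. 3.1] proved the criterion in this form, for quadratic étale extensions and, with $2[A]$ in place of the corestriction, for trivial $\lambda$. Knus, Parimala and Srinivas [KPS90, §4] showed that a representative of degree $2\deg A$ suffices. Auel, First and Williams [AFW19] proved that this bound is attained for trivial $\lambda$, and asked about the quadratic étale case.

First and Williams [FW20] completed the picture with two theorems. One extends Saltman's criterion, and the bound $2\deg A$, to arbitrary involutions of locally ringed topoi [FW20, §6.3]. The criterion then involves a class $\Phi(t)$ depending on the coarse type $t$ of the involution, and this class can be nonzero [FW24]. The other theorem, the original goal of their paper, shows that the bound is optimal [FW20, §9.2]. For each even $n$, it provides a quadratic étale map of smooth affine complex varieties and an algebra of degree, period and index $n$ with trivial corestriction, such that every equivalent algebra with a $\lambda$-involution has degree divisible by $2n$. More recently, Burghardt, Riggenbach and Yang [BRY25] obtained a derived form of Saltman's theorem using Poincaré $\infty$-categories.

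Our purpose is to give simpler proofs of the two theorems of First and Williams. They appear below as Theorems 3.3.1 and 4.3.1.

The larger saving is in the second. The only earlier proof known to us is that of [FW20, §§8–9]. It uses equivariant classifying spaces, the cohomology of $K(\mathbb Z/n,2)$ and a comparison of Serre spectral sequences. It then returns to algebraic geometry through Totaro's approximations, an equivariant Jouanolou device and Artin's comparison theorem. The structure group there is $(\mathrm{SL}_n\times\mathrm{SL}_n)/\mu_n$, which has no non-trivial characters, and the obstruction is a second Chern class. We use $(\mathrm{GL}_n\times \mathrm{GL}_n)/\mathbb G_m$ instead. An obstruction then appears already among line bundles, and it can be computed by unique factorization in a polynomial ring.

### 1.2. Outline

Section 2 states the standard facts that we use.

Section 3 proves the existence criterion. Each side of the equation $\operatorname{transf}[A]=\Phi(t)$ is the class of a concrete gerbe, so the equation asserts that there is a certain morphism between these gerbes. An involution gives such a morphism by a tensor product, and such a morphism gives an involution by a hyperbolic form. This replaces the cocycle computations on hypercoverings in [FW20]. The structure theory of rings with a local fixed ring is not needed either.

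Section 4 constructs the example. It does not depend on Section 3 or on gerbes, and may be read first. We also observe there that the theorem fails for odd $n$, which answers a question in [FW20, §9.2].

We take definitions from [FW20], but none of its results. Its classification of involutions up to local isomorphism is neither used nor reproved here.

### 1.3. Acknowledgments

Several ingredients are borrowed. Doubling the degree by a hyperbolic form goes back to [KPS90]. Its formulation with forms valued in a module with involution, and the module $V^\tau\otimes V$, are found in work of First [Fir15, §§3–4, 10]. Written in local coordinates, our construction in Section 3 gives back the block matrices of [FW20, §6.3].

The variety in Section 4 is a *matrix Grassmannian*. Such spaces, with their tautological and centralizer bundles, have been studied in topology by Ershov [Ers08, §2], [Ers20, §2.2]. The idea of exchanging two factors of a structure group comes from [FW20]. Our bundles of nonzero weight are twisted sheaves, and taking their determinants is a standard device in period–index questions; see [Lie08]. Lemma 4.2.1 is an instance of the classical description of line bundles on homogeneous spaces by characters; see [KKV89].

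## 2. Preliminaries

Throughout this section, $\mathbf Y$ is a Grothendieck topos. Rings are commutative, while algebras need not be.

### 2.1. Gerbes

Let $C$ be an abelian group in $\mathbf Y$. A *$C$-gerbe* is a stack in groupoids in which objects exist locally, any two objects are locally isomorphic, and the automorphism sheaves of objects are compatibly identified with $C$. Given a homomorphism $u:C\to C'$, a *$u$-morphism* from a $C$-gerbe to a $C'$-gerbe is a morphism of stacks inducing $u$ on automorphisms.

**Theorem 2.1.1** (Giraud [Gir71, IV.2.3, IV.3.1, IV.3.4, IV.4.2, V.1]). *Every $C$-gerbe $\mathcal G$ has a class $[\mathcal G]\in \mathrm H^2(\mathbf Y,C)$, and the following hold.*

1. *A $u$-morphism $\mathcal G\to\mathcal G'$ exists if and only if $u_*[\mathcal G]=[\mathcal G']$.*
2. *Let $1\to C\to E\to Q\to 1$ be a central extension and let $P$ be a $Q$-torsor. The local lifts of $P$ to an $E$-torsor form a $C$-gerbe. Its class is the image of $P$ under the connecting map $\mathrm H^1(\mathbf Y,Q)\to \mathrm H^2(\mathbf Y,C)$. This map is natural in the extension and under pullback along morphisms of topoi.*

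Conventions for connecting maps differ by a sign. We shall see that this does not affect our statements.

### 2.2. Azumaya Algebras

Let $R$ be a ring in $\mathbf Y$. An *Azumaya $R$-algebra of degree $n$* is an algebra $A$ locally isomorphic to $\mathrm M_n(R)$. We say that $R$ has the *Skolem–Noether property* if $\mathrm{GL}_n(R)\to\mathcal Aut_R(\mathrm M_n(R))$ is an epimorphism for all $n$. Local ring objects have this property [Gir71, V.4].

Suppose $R$ has this property. Then $A$ determines a $\mathrm{PGL}_n(R)$-torsor, whose image in $\mathrm H^2(\mathbf Y,R^\times)$ is the *Brauer class* $[A]$. A lift of this torsor to $\mathrm{GL}_n(R)$ over an object $U$ amounts to a *splitting* of $A$: a locally free $R_U$-module $V$ of rank $n$ with an algebra isomorphism $A_U\cong\mathcal End(V)$. The splittings therefore form an $R^\times$-gerbe $\mathrm{Spl}(A)$ of class $[A]$.

For the étale topos of a variety, we recall from [Gro68, §1] that $[A]=0$ if and only if $A\cong \mathcal End(E)$ for a vector bundle $E$. The *period* of a class is its order, and its *index* is the greatest common divisor of the degrees of its representatives. The period divides the index.

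We also need the simplest case of Morita theory. Let $V$ and $M$ be vector bundles of positive rank on a variety, and let $\mathcal End(V)\to\mathcal End(M)$ be an algebra homomorphism. Then $M'=\mathcal Hom_{\mathcal End(V)}(V,M)$ is a vector bundle, and

$$
M\cong V\otimes M',\qquad \mathcal End(M')\cong\text{the centralizer of }\mathcal End(V)\text{ in }\mathcal End(M). \tag{1}
$$

These isomorphisms are canonical, so they respect any group action that the data carry.

## 3. Existence of Involutions in a Brauer Class

### 3.1. Passing to the Quotient

We recall the setting of [FW20, §§4.1–4.3]. Let $(\mathbf X,\mathcal O_{\mathbf X})$ be a locally ringed topos with an involution. The involution consists of an autoequivalence $\Lambda$ of $\mathbf X$, a coherent identification $\Lambda^2=\mathrm{id}$, and a ring isomorphism $\lambda:\mathcal O_{\mathbf X}\to\Lambda\mathcal O_{\mathbf X}$ with $\Lambda\lambda\circ\lambda=\mathrm{id}$. A *$\lambda$-involution* of an $\mathcal O_{\mathbf X}$-algebra $A$ is a $\lambda$-semilinear algebra map $\tau:A\to\Lambda A^{\mathrm{op}}$ with $\Lambda\tau\circ\tau=\mathrm{id}$.

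Throughout this section, $\pi:\mathbf X\to\mathbf Y$ is an equivariant morphism of ringed topoi, where $\mathbf Y$ is locally ringed and carries the trivial involution. Equivariance provides coherent identifications $\pi_*\Lambda=\pi_*$ and $\Lambda\pi^*=\pi^*$. We write

$$R=\pi_*\mathcal O_{\mathbf X},\qquad S=\mathcal O_{\mathbf Y},$$

and denote the induced involution of $R$ by $r\mapsto r^\lambda$. We assume that $\pi$ is an *exact quotient*, meaning that

- (E1) $S$ is the fixed ring of $\lambda$ in $R$, and
- (E2) $\pi_*$ preserves epimorphisms.

A $\lambda$-involution of an $R$-algebra is a $\lambda$-semilinear anti-automorphism whose square is the identity.

By (E2), the functor $\pi_*$ is exact on abelian groups. Its higher derived functors vanish, so pullback gives an isomorphism

$$\mathrm H^2(\mathbf Y,R^\times)\xrightarrow{\ \sim\ }\mathrm H^2(\mathbf X,\mathcal O_{\mathbf X}^\times).\tag{2}$$

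Let $\mathrm{Nm}:R^\times\to S^\times$ be the map $r\mapsto r^\lambda r$. The *transfer* $\operatorname{transf}:\mathrm H^2(\mathbf X,\mathcal O_{\mathbf X}^\times)\to\mathrm H^2(\mathbf Y,S^\times)$ is the inverse of (2) followed by $\mathrm{Nm}_*$.

**Lemma 3.1.1.** *The ring $R$ has the Skolem–Noether property. The functor $\pi_*$ is an equivalence from Azumaya $\mathcal O_{\mathbf X}$-algebras of degree $n$ to Azumaya $R$-algebras of degree $n$, and likewise for algebras with $\lambda$-involution. It respects Brauer classes under (2).*

*Proof.* For $U$ in $\mathbf Y$, an automorphism of $\mathrm M_n(R_U)$ is the same as an automorphism of the matrix algebra over the ring $R(U)=\mathcal O_{\mathbf X}(\pi^*U)$. Hence $\mathrm{GL}_n(R)\to\mathcal Aut_R(\mathrm M_n(R))$ is the direct image of the corresponding map for $\mathcal O_{\mathbf X}$. It is an epimorphism by (E2).

Let $A$ be an Azumaya $\mathcal O_{\mathbf X}$-algebra of degree $n$, and let $P$ be the sheaf of isomorphisms $\mathrm M_n(\mathcal O_{\mathbf X})\to A$. Since $P$ covers the final object of $\mathbf X$, the object $U=\pi_*P$ covers that of $\mathbf Y$, again by (E2). The counit $\pi^*U\to P$ identifies $A$ with a matrix algebra over $\pi^*U$. It therefore identifies $\pi_*A$ with $\mathrm M_n(R)$ over $U$.

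Conversely, an Azumaya $R$-algebra $B$ gives an Azumaya algebra $B_{\mathbf X}=\pi^*B\otimes_{\pi^*R}\mathcal O_{\mathbf X}$, and a $\lambda$-involution $\tau$ of $B$ gives the $\lambda$-involution $\pi^*\tau\otimes\lambda$. The adjunction maps $B\to\pi_*(B_{\mathbf X})$ and $(\pi_*A)_{\mathbf X}\to A$ respect involutions. They are isomorphisms because this can be checked locally on $\mathbf Y$, where the algebras are matrix algebras. Finally, (2) sends $[B]$ to $[B_{\mathbf X}]$ by naturality of the connecting map. ∎

### 3.2. Coarse Types

Following [FW20, §§5.2, 6.3], let $N=\ker(\mathrm{Nm})$ and define $T$ by the second of the exact sequences

$$1\to S^\times\to R^\times\to R^\times/S^\times\to1,\qquad 1\to R^\times/S^\times\xrightarrow{\,r\mapsto r^\lambda r^{-1}\,}N\to T\to1 .$$

Composing their connecting maps gives a homomorphism

$$\Phi:\mathrm H^0(\mathbf Y,T)\to \mathrm H^1(\mathbf Y,R^\times/S^\times)\to\mathrm H^2(\mathbf Y,S^\times).$$

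For a section $\varepsilon$ of $N$, we have $\varepsilon^2=r^\lambda r^{-1}$ with $r=\varepsilon^{-1}$. Thus $T$ is $2$-torsion, and the equation $\operatorname{transf}[A]=\Phi(t)$ does not depend on sign conventions.

**Definition 3.2.1.** A *$\lambda$-line* over an object $U$ is a locally free $R_U$-module $L$ of rank $1$, together with a $\lambda$-semilinear map $\theta:L\to L$ satisfying $\theta^2=\mathrm{id}$.

If $e$ is a local basis of $L$, then $\theta(e)=\varepsilon e$ for a section $\varepsilon$ of $N$. Replacing $e$ by $re$ multiplies $\varepsilon$ by $r^\lambda r^{-1}$. The images $\bar\varepsilon$ in $T$ therefore glue to an element of $T(U)$, which we call the *type* of $(L,\theta)$.

**Lemma 3.2.2.** *For $t\in\mathrm H^0(\mathbf Y,T)$, the $\lambda$-lines of type $t$ form an $S^\times$-gerbe $\mathcal L_t$ of class $\Phi(t)$.*

*Proof.* Locally $t$ lifts to some $\varepsilon$ in $N$, and a $\lambda$-line has type $t$ exactly when it is locally isomorphic to $(R,\ r\mapsto\varepsilon r^\lambda)$. Its automorphisms are the units fixed by $\lambda$. Hence $\mathcal L_t$ is an $S^\times$-gerbe.

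Let $P\subseteq N$ be the fibre over $t$. This $R^\times/S^\times$-torsor represents the image of $t$ under the first connecting map. For $(L,\theta)$ in $\mathcal L_t$, the bases of $L$ form an $R^\times$-torsor, and the map $e\mapsto\varepsilon$ makes it a lift of $P$. This defines a morphism from $\mathcal L_t$ to the gerbe of lifts of $P$ which is the identity on $S^\times$. Now apply Theorem 2.1.1. ∎

Let $(A,\tau)$ be an Azumaya $R$-algebra with $\lambda$-involution. For a matrix $a$ over $R$, write $a^\dagger$ for the transpose of $a^\lambda$. Locally $A=\mathrm M_n(R)$ and the automorphism $a\mapsto\tau(a)^\dagger$ is inner, so that

$$\tau(a)=(hah^{-1})^\dagger,\qquad h=\varepsilon h^\dagger \tag{3}$$

for some $h$ in $\mathrm{GL}_n(R)$ and $\varepsilon$ in $N$. The second equation expresses $\tau^2=\mathrm{id}$, and allows us to rewrite the first as $\tau(a)=h^{-1}a^\dagger h$. The *coarse type* of $\tau$ is the global section of $T$ given locally by $\bar\varepsilon$. The next lemma shows in particular that it is well defined.

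For a splitting $V$ of $A$, let $V^\tau$ be $V$ with the right $A$-module structure $v\cdot a=\tau(a)v$. Put

$$L_\tau(V)=V^\tau\otimes_AV,\qquad r(v\otimes w)=v\otimes rw,\qquad\theta(v\otimes w)=w\otimes v .$$

The map $\theta$ is well defined because $\tau^2=\mathrm{id}$.

**Lemma 3.2.3.** *The coarse type $t$ of $\tau$ is well defined, and $L_\tau$ is a $\mathrm{Nm}$-morphism $\mathrm{Spl}(A)\to\mathcal L_t$.*

*Proof.* The construction is functorial in $V$ and compatible with restriction. A scalar automorphism $r$ of $V$ acts on $L_\tau(V)$ by $r^\lambda r$, since $rv\otimes rw=v\otimes r^\lambda rw$.

Locally we may take $V=R^n$ and $\tau$ as in (3). Then $v\mapsto v^\dagger h$ identifies $V^\tau$ with the right $A$-module of row vectors, so $v\otimes w\mapsto v^\dagger hw$ is an isomorphism $L_\tau(V)\to R$. Since $w^\dagger hv=\varepsilon(v^\dagger hw)^\lambda$, it carries $\theta$ to $r\mapsto\varepsilon r^\lambda$. Thus $L_\tau(V)$ is a $\lambda$-line of type $\bar\varepsilon$. Any two splittings are locally isomorphic, so the sections $\bar\varepsilon$ are independent of all choices and glue. ∎

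### 3.3. The Criterion

**Theorem 3.3.1** (First–Williams). *Let $\mathbf X$ be a locally ringed topos with involution $\lambda$, and let $\pi:\mathbf X\to\mathbf Y$ be an exact quotient. For an Azumaya $\mathcal O_{\mathbf X}$-algebra $A$ of degree $n$ and an element $t\in\mathrm H^0(\mathbf Y,T)$, the following are equivalent:*

- *(a) some $A'\in[A]$ has a $\lambda$-involution of coarse type $t$;*
- *(b) $\operatorname{transf}[A]=\Phi(t)$;*
- *(c) some $A'\in[A]$ of degree $2n$ has a $\lambda$-involution of coarse type $t$.*

*Proof.* By Lemma 3.1.1, we may work with Azumaya $R$-algebras. By Theorem 2.1.1 and Lemma 3.2.2, condition (b) then says that there is a $\mathrm{Nm}$-morphism

$$F:\mathrm{Spl}(A)\to\mathcal L_t .$$

Condition (b) depends only on $[A]$, so (a) implies (b) by Lemma 3.2.3 applied to $A'$. Clearly (c) implies (a). It remains to deduce (c) from the existence of $F$.

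Let $V$ be a splitting of $A$ over some object, and write $F(V)=(L,\theta)$. Let $V^*$ be the sheaf of $\lambda$-semilinear maps $V\to L$, with $R$ acting through $L$. On $M(V)=V\oplus V^*$, define an $L$-valued form by

$$b\big((v,f),(v',f')\big)=f'(v)+\theta(f(v')).$$

It is semilinear in the first variable and linear in the second. Choose a local basis $e$ of $L$, with $\theta(e)=\varepsilon e$, and dual local bases of $V$ and $V^*$. The matrix of $b$ is

$$h=\begin{bmatrix}0&I_n\\ \varepsilon I_n&0\end{bmatrix}=\varepsilon h^\dagger .$$

Taking adjoints with respect to $b$ is therefore a $\lambda$-involution of $\mathcal End(M(V))$, given locally by $a\mapsto h^{-1}a^\dagger h$. Its coarse type is $\bar\varepsilon=t$.

An isomorphism of splittings $\varphi:V\to V'$ induces

$$M(\varphi):M(V)\to M(V'),\qquad (v,f)\mapsto\big(\varphi v,\ F(\varphi)\circ f\circ\varphi^{-1}\big).$$

This map carries one form to the other, once their targets are identified by $F(\varphi)$. It thus induces an isomorphism $\mathcal End(M(V))\to\mathcal End(M(V'))$ of algebras with involution. If $\varphi$ is a scalar $r$, then

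$$F(\varphi)\circ f\circ\varphi^{-1}=r^\lambda r\,(r^\lambda)^{-1}f=rf,$$

so $M(\varphi)$ is the scalar $r$ as well. Any two isomorphisms $V\to V'$ differ by a scalar. Hence the induced isomorphism of algebras does not depend on $\varphi$.

Splittings exist locally and are locally isomorphic. The algebras with involution $\mathcal End(M(V))$ are therefore canonically identified wherever two of them are defined, and the cocycle condition holds by the independence just proved. They glue to an Azumaya $R$-algebra $A'$ of degree $2n$ with a $\lambda$-involution of coarse type $t$. Finally, $V\mapsto M(V)$ is a morphism $\mathrm{Spl}(A)\to\mathrm{Spl}(A')$ inducing the identity on $R^\times$, so $[A']=[A]$. ∎

**Remark 3.3.2.** All the constructions are local on $\mathbf Y$. The proof is therefore unchanged if degrees are allowed to be locally constant functions on $\mathbf Y$, as they are in [FW20].

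## 4. A Brauer Class for Which the Degree Must Double

Throughout this section, varieties are over $\mathbb C$, and $W=\mathbb C^n$ with $n\ge2$.

We use the following standard facts. If $K$ is a closed reductive subgroup of a connected linear algebraic group $G$, then $G/K$ is a smooth affine variety and $G\to G/K$ is a $K$-torsor; see [Bor91, §6] and [Ric77]. By descent, pullback identifies vector bundles on $G/K$ with $K$-equivariant vector bundles on $G$.

If $X\to Y$ is quadratic étale with involution $\lambda$, then the transfer of a class $[A]$ is its corestriction. It is represented by the algebra on $Y$ obtained by descending $A\otimes\lambda^*A$ along the exchange of factors [KPS90, p. 68].

### 4.1. The Variety of Matrix Subalgebras

Let

$$G=\mathrm{GL}(W\otimes W),\qquad H=\mathrm{GL}(W)\times\mathrm{GL}(W).$$

The homomorphism $H\to G$ given by $(a,b)\mapsto a\otimes b$ has kernel $\{(c,c^{-1}):c\in\mathbb C^\times\}$. Its image $K$ is a closed reductive subgroup.

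Let $s\in G$ be the map $v\otimes w\mapsto w\otimes v$. Then $s^2=1$ and $s(a\otimes b)s=b\otimes a$, so $s$ normalizes $K$. Moreover $s\notin K$, because $K$ normalizes $\operatorname{End}(W)\otimes1$ and $s$ does not. Consequently

$$X=G/K\longrightarrow Y=G/\langle K,s\rangle$$

is a quadratic étale map of smooth affine varieties, with involution $\lambda(gK)=gsK$. Write $q:G\to X$ for the projection.

Let $A$ be the subalgebra bundle of $X\times\operatorname{End}(W\otimes W)$ with fibres

$$A_{gK}=g\,(\operatorname{End}(W)\otimes1)\,g^{-1}.$$

It is an Azumaya algebra of degree $n$. Its fibre at $\lambda(gK)$ is $g(1\otimes\operatorname{End}(W))g^{-1}$, the centralizer of $A_{gK}$. By the Skolem–Noether theorem, one may think of $X$ as the variety of unital subalgebras of $\mathrm M_{n^2}(\mathbb C)$ isomorphic to $\mathrm M_n(\mathbb C)$, and of $A$ as the tautological algebra.

### 4.2. Equivariant Bundles

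Let $H$ act on $G$ by $(a,b)\cdot g=g(a\otimes b)^{-1}$. An *$H$-bundle* will mean an $H$-equivariant vector bundle on $G$. The element $(c,c^{-1})$ acts trivially on $G$, and we say that an $H$-bundle has *weight $m$* if this element acts on every fibre by $c^m$. Pullbacks from $X$ have weight $0$.

Each representation $M$ of $H$ gives an $H$-bundle $G\times M$. We need two kinds.

- The action of $(a,b)$ on $W$ through $a$ gives an $H$-bundle $W_1$ of weight $1$. The map $(g,u)\mapsto g(u\otimes1)g^{-1}$ is an equivariant isomorphism $\mathcal End(W_1)\cong q^*A$.
- The character $\det(a)^i\det(b)^j$ gives a line bundle $L(i,j)$ of weight $n(i-j)$.

For an $H$-bundle $V$, let $V^s$ be its pullback along $g\mapsto gs$, on which $(a,b)$ acts as $(b,a)$ does on $V$. This is again an $H$-bundle. We have $L(i,j)^s=L(j,i)$, and $(q^*E)^s=q^*\lambda^*E$ for any bundle $E$ on $X$.

**Lemma 4.2.1.** *Every $H$-bundle of rank $1$ is isomorphic to some $L(i,j)$. If $L(i,j)\cong L(i',j')$, then $i\equiv i'\pmod n$.*

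*Proof.* The coordinate rings of $G$ and $H\times G$ are obtained from polynomial rings by inverting determinants, which are irreducible polynomials. By unique factorization, every line bundle on $G$ is trivial, and every unit on either variety is a constant times a product of powers of these determinants.

An action of $H$ on the trivial line bundle over $G$ is thus given by a unit $c\det(a)^i\det(b)^j\det(g)^k$. The identity of $H$ acts trivially, so $c=1$ and $k=0$. This proves the first assertion.

An isomorphism $L(i,j)\to L(i',j')$ is multiplication by a unit $c\det(g)^k$. Since $\det(a\otimes b)=\det(a)^n\det(b)^n$, equivariance forces $(i',j')=(i-nk,\,j-nk)$. ∎

**Lemma 4.2.2.** *Let $B$ be an Azumaya algebra of degree $r$ on $X$ with $[B]=m[A]$, where $m\geq1$. Then $q^*B\cong\mathcal End(V)$ equivariantly, for some $H$-bundle $V$ of rank $r$ and weight $m$.*

*Proof.* There is a vector bundle $E$ on $X$ with $(A^{\mathrm{op}})^{\otimes m}\otimes B\cong\mathcal End(E)$. After pullback to $G$, the first factor becomes $\mathcal End((W_1^\vee)^{\otimes m})$, and its centralizer is $q^*B$. By (1), we have $q^*E\cong (W_1^\vee)^{\otimes m}\otimes V$ for an $H$-bundle $V$ with $\mathcal End(V)\cong q^*B$. Since $q^*E$ has weight $0$, the weight of $V$ is $m$. ∎

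### 4.3. The Counterexample

**Theorem 4.3.1** (First–Williams). *Let $n$ be a positive even integer. There are a quadratic étale map $X\to Y$ of smooth affine complex varieties, with involution $\lambda$, and an Azumaya algebra $A$ of degree $n$ on $X$, such that:*

- *(i) $[A]$ has period $n$ and index $n$;*
- *(ii) $\operatorname{transf}[A]=0$ in $\operatorname{Br}(Y)$;*
- *(iii) if $B\in[A]$ has a $\lambda$-involution, then $2n$ divides $\deg B$.*

*Proof.* Take $X\to Y$ and $A$ as in Subsection 4.1.

(i) Suppose $m[A]=0$ with $m\geq 1$. Lemma 4.2.2, applied to $B=\mathcal O_X$, gives an $H$-bundle of rank $1$ and weight $m$. It is some $L(i,j)$, so $m=n(i-j)$. Thus $n$ divides the period, which divides the index, which divides $\deg A=n$.

(ii) Multiplication in $\operatorname{End}(W\otimes W)$ gives an isomorphism of algebras

$$A\otimes\lambda^*A\longrightarrow X\times\operatorname{End}(W\otimes W).$$

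The two factors commute with each other, so their exchange corresponds to $\lambda\times\mathrm{id}$. The corestriction algebra of $A$ is therefore the trivial algebra $Y\times\operatorname{End}(W\otimes W)$.

(iii) Let $r=\deg B$. By Lemma 4.2.2, $q^*B\cong\mathcal End(V)$ with $V$ of rank $r$ and weight $1$. Write $\det V\cong L(i,j)$. Comparing weights gives

$$r=n(i-j).\tag{4}$$

A $\lambda$-involution gives an isomorphism $B\cong\lambda^*B^{\mathrm{op}}$, and hence an equivariant isomorphism $\mathcal End(V)\cong\mathcal End((V^s)^\vee)$. By (1) and Lemma 4.2.1, there are integers $u,v$ with $V\cong(V^s)^\vee\otimes L(u,v)$. Taking determinants,

$$L(i+j,\,i+j)\cong\det V\otimes\det V^s\cong L(ru,\,rv).$$

Lemma 4.2.1 and (4) now give $i+j\equiv ru\equiv0\pmod n$. Since $n$ is even, $i+j$ is even, and so is $i-j$. By (4), $2n$ divides $r$. ∎

Degree $2n$ does occur, by [KPS90, Thm. 4.2].

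**Remark 4.3.2.** The proof of (iii) applies to every $B\in[A]$ with a $\lambda$-semilinear anti-automorphism, of any order. The varieties $X$ and $Y$ are homogeneous, of dimension $(n^2-1)^2$.

**Remark 4.3.3.** First and Williams ask whether Theorem 4.3.1 holds for odd $n$. It does not. Let $X\to Y$ be any quadratic étale map, and let $A$ have odd degree $n=2m-1$ and trivial corestriction. Pulling the corestriction back to $X$ gives $\lambda^*[A]=-[A]$. Put $C=A^{\otimes m}$ and $B=C\otimes\lambda^*C^{\mathrm{op}}$. Then $[B]=2m[A]=[A]$, and exchanging the two factors is a $\lambda$-involution of $B$. The degree of $B$ is the odd number $n^{2m}$, so (iii) fails.

The proofs of (i) and (ii) do not use the parity of $n$. This leaves a weaker question, which we do not settle.

**Question 4.3.4.** Let $n\geq3$ be odd and let $A$ be as in Subsection 4.1. Does $[A]$ contain an algebra of degree $n$ with a $\lambda$-involution?
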